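\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\hfk}{\widehat{HFK}}
\newcommand{\sps}{\mathfrak{s}}
\newcommand{\spt}{\mathfrak{t}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}

\title{Cosmetic crossings and nonsingular Seifert surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The cosmetic crossing conjecture predicts that a crossing change preserves an oriented knot only when it is nugatory. We prove the corresponding statement for every Seifert surface with nonsingular Seifert form: adding full twists to a band changes the surface, unless the circle around the band bounds a disk in the complement. It follows that the conjecture holds, for any number of full twists, for all knots with $\deg\Delta_K=2g(K)$ and a unique minimal genus Seifert surface. It also holds when $\deg\Delta_K=2g(K)$ and $\Delta_K$ is not a product of two nontrivial Alexander polynomials. Nothing is assumed about the branched double cover or about the topology of the surface complement.
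\end{abstract}

\section{Introduction}

Fix an oriented knot $K\subset S^3$. A \emph{crossing circle} $C$ is the boundary of an embedded disk meeting $K$ in two points of opposite sign. For $q\neq 0$, surgery on $C$ with coefficient $1/q$ puts $|q|$ full twists into the two strands. This operation is a \emph{generalized crossing change}, and it is an ordinary crossing change when $|q|=1$. It is \emph{nugatory} if $C$ bounds a disk disjoint from $K$. It is \emph{cosmetic} if it is not nugatory but returns the oriented knot $K$. The case $|q|=1$ of the following is due to X.-S.~Lin \cite[Problem 1.58]{Kirby}.

\begin{conjecture}[Generalized cosmetic crossing conjecture]\label{ccc}
No knot in $S^3$ admits a cosmetic generalized crossing change.
\end{conjecture}

Lin's conjecture was proved for the unknot by Scharlemann and Thompson \cite{ST}, for two-bridge knots by Torisu \cite{Torisu}, and for fibered knots by Kalfagianni \cite{Kal}. Ito proved it for genus one knots with nontrivial Alexander polynomial \cite{Ito}, following \cite{BFKP}. There are also results for certain satellites \cite{BK} and for band sums of split links \cite{Wang}. Lidman and Moore brought Heegaard Floer homology to the problem and treated knots whose branched double cover is an L-space, under a condition on its homology \cite{LM}. After further work, including \cite{Boninger}, Lee recently removed that condition \cite{Lee}.

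Here we drop the L-space hypothesis and work with knots whose genus is detected by the Alexander polynomial, meaning that the breadth $\deg\Delta_K$ equals $2g(K)$. Two oriented surfaces in $S^3$ are \emph{equivalent} if an orientation-preserving homeomorphism of $S^3$ carries one to the other.

\begin{theorem}\label{main}
Let $K$ be a knot with $\deg\Delta_K=2g(K)$. If $K$ admits a cosmetic generalized crossing change, then $K$ bounds two inequivalent minimal genus Seifert surfaces with isotopic regular neighborhoods. In particular, if $K$ has a unique minimal genus Seifert surface, then $K$ satisfies Conjecture~\ref{ccc}.
\end{theorem}

Kalfagianni's theorem is the case in which the complement of the surface is a product. In Theorem~\ref{main} the complement need only have the rational homology of a product, and it may contain closed essential surfaces.

We obtain Theorem~\ref{main} from a version of the conjecture for surfaces. Call a Seifert surface $S$ \emph{nonsingular} if its Seifert matrix has nonzero determinant. For a properly embedded arc $a\subset S$, let $S_{a,q}$ be the result of adding $q$ full twists to the band of $S$ with cocore $a$.

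\begin{theorem}\label{surface}
Let $S$ be a nonsingular Seifert surface for a knot. If $S_{a,q}$ is equivalent to $S$ for some $q\neq0$, then the crossing circle around $a$ bounds a disk in the complement of $S$.
\end{theorem}

Uniqueness of the Seifert surface can often be read from knot Floer homology, which we take with coefficients in $\F_2$.

\begin{corollary}\label{prime}
If $\deg\Delta_K=2g(K)$ and the dimension of $\hfk(K,g(K))$ is one or a prime, then $K$ satisfies Conjecture~\ref{ccc}.
\end{corollary}

The first half of the argument gives a second criterion, which does not involve uniqueness.

\begin{theorem}\label{split}
Let $K$ be a knot with $\deg\Delta_K=2g(K)$. If $K$ admits a cosmetic generalized crossing change, then $\Delta_K$ is a product of two nontrivial Alexander polynomials of knots.
\end{theorem}

In genus one this is Ito's theorem.

\begin{remark}
These results do not settle Conjecture~\ref{ccc}. They say nothing when $\deg\Delta_K<2g(K)$. When $\deg\Delta_K=2g(K)$, they leave open the knots that satisfy the conclusions of both Theorem~\ref{main} and Theorem~\ref{split}. They neither contain nor are contained in Lee's theorem.
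\end{remark}

Section~\ref{sec:homology} uses correction terms to show that a cosmetic crossing arc separates the Seifert surface and lies in a canonical planar subsurface. Its starting point is Lee's idea of summing correction terms. Section~\ref{sec:proofs} proves Theorems~\ref{main}, \ref{surface} and~\ref{split}. As in \cite{Kal}, we read a cosmetic twist as a statement about a mapping class of the doubled surface. We then play the twist against Johannson's description of the homeomorphisms of a Haken manifold. Section~\ref{sec:examples} contains the proof of Corollary~\ref{prime} and some examples.

\section{Homological obstructions}\label{sec:homology}

The aim of this section is to locate a cosmetic crossing arc on a nonsingular surface. The outcome is Proposition~\ref{separates} together with Theorem~\ref{planar}.

\subsection{Crossing arcs on Seifert surfaces}

Let $S$ be a Seifert surface, let $H=S\times[-1,1]$ be a regular neighborhood, and let $M$ be the closure of $S^3-H$. We regard $\Sigma=\partial M$ as the double $S^+\cup S^-$ of $S$. A path or subsurface $x\subset S$ has two copies $x^\pm\subset S^\pm$. An arc $a$ has a double $a^D=a^+\cup a^-$, and a homeomorphism $h$ of $S$ has a double $h^D$. The curve $a^D$ bounds the disk $a\times[-1,1]$ and is the crossing circle around $a$. If $\tau\colon H\to H$ denotes $q$ full twists along this disk, then $S_{a,q}=\tau(S)$. In particular, $H$ is also a regular neighborhood of $S_{a,q}$.

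The two push-off maps $i_\pm\colon H_1(S)\to H_1(M)$ are represented by the Seifert matrix $V$ and its transpose, and $i_+-i_-$ is an isomorphism. We have $\deg\Delta_K=2g(K)$ exactly when the minimal genus surfaces of $K$ are nonsingular. If $p$ is a prime not dividing $\det V$, then $H_*(M,S^\pm;\F_p)=0$.

The next lemma is standard; compare \cite{Kal,BFKP}.

\begin{lemma}\label{gabai}
The crossing circle $C$ of a cosmetic generalized crossing change on $K$ is isotopic in $S^3-K$ to $a^D$, for an arc $a$ on a minimal genus Seifert surface.
\end{lemma}

\begin{proof}
The link $K\cup C$ is not split. Let $S$ have least genus among the Seifert surfaces for $K$ that miss $C$. By \cite[Corollary 2.4]{Gabai}, $S$ remains norm minimizing in all but at most one filling of $C$. Two different fillings give the exterior of $K$, so $S$ has genus $g(K)$. The surface meets the crossing disk in one arc $a$ and some circles. Shrink the disk to a thin neighborhood of $a$.
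\end{proof}

\subsection{Correction terms}

For a finitely generated group $G$ and a prime $p$, put $G^{(1)}=G$ and $G^{(k+1)}=[G,G^{(k)}](G^{(k)})^p$. Each $G/G^{(k)}$ is a finite $p$-group.

\begin{definition}
An element of $G$ is \emph{$p$-trivial} if it lies in every $G^{(k)}$. Equivalently, it dies under every homomorphism to a finite $p$-group.
\end{definition}

Behrens and Golla define a twisted correction term $\underline d(Y,\spt)\in\Q$ for any closed, connected, oriented $3$-manifold $Y$ with a torsion spin$^c$ structure $\spt$ \cite{BG}. Put $\delta(Y,\spt)=\underline d(Y,\spt)+b_1(Y)/2$. They prove that
\begin{equation}\label{eq:d}
\delta(Y_+,\sps|_{Y_+})-\delta(Y_-,\sps|_{Y_-})\ \ge\ \frac{c_1(\sps)^2+b_2^-(W)}{4}
\end{equation}
whenever $W$ is a negative semidefinite cobordism from $Y_-$ to $Y_+$, the map $H_1(Y_-;\Q)\to H_1(W;\Q)$ is injective, and $\sps$ is torsion on both ends.

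\begin{lemma}\label{loop}
Let $E$ be a compact, connected, oriented $3$-manifold with nonempty boundary. Let $L=L_1\cup\dots\cup L_m\subset E$ be a framed link whose framing curves are all rationally null-homologous in $E-L$. Let $E'$ be obtained by $-1$ surgery on every component, or by $+1$ surgery on every component. If there is an orientation-preserving homeomorphism $E'\to E$ that is the identity on the boundary, then each $L_i$ is $p$-trivial in $\pi_1(E)$ for every prime $p$.
\end{lemma}

\begin{proof}
After reversing orientation we may assume the coefficients are $-1$. Let $Y_0$ be the double of $E$, with $L$ in one half. Since $Y_0$ retracts to $E$, it is enough to prove $p$-triviality in $\pi_1(Y_0)$. Since the order of the components is arbitrary, it is enough to treat $L_1$.

Let $Y_i$ be the result of the first $i$ surgeries, so that $Y_m\cong Y_0$. Let $W_i$ be the $2$-handle cobordism from $Y_{i-1}$ to $Y_i$. When $i$ is fixed we write this cobordism as $W\colon Y_-\to Y_+$.

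\emph{Step 1: $L_i$ is null-homologous in $Y_{i-1}$.} This is Lee's argument \cite{Lee}, with twisted correction terms.

The core of the handle closes up to a rational class of square $-1$. Hence the restrictions of $H^2(W;\Q)$ to $Y_-$ and to $Y_+$ have the same kernel, spanned by a class $e$ with $e^2=-1$. The generators of $H^2(W,Y_-)\cong\Z$ and $H^2(W,Y_+)\cong\Z$ both map to $\pm e$. Restriction of spin$^c$ structures from $W$ to $Y_\pm$ is onto, and its fibers are the orbits of $H^2(W,Y_\pm)$. Therefore the set of $\sps$ with $c_1(\sps)=xe$ rationally and $-1<x\le 1$ restricts bijectively to the torsion spin$^c$ structures of each end.

Summing \eqref{eq:d} over this set shows that $\sum_\spt\delta(\,\cdot\,,\spt)$ increases across $W$ by at least $\sum(1-x^2)/4$. As $Y_m\cong Y_0$, every such $x$ equals $1$. So if $\theta e$ is the image of an integral class, then $\theta\in\Z$.

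Now let $\chi\colon H_1(Y_-)\to\Q/\Z$ take the value $\theta$ on $L_i$. The exact sequence of $(W,Y_-)$ shows that $\theta e$ vanishes in $H^2(W;\Q/\Z)$. Thus $\theta e$ comes from an integral class, and $\chi(L_i)=0$. This holds for all $\chi$, so $L_i$ is null-homologous.

It follows that the dual knot in $Y_+$ is also null-homologous. Each torsion $\spt$ on $Y_-$ therefore has two extensions, with $c_1=e$ and $c_1=-e$, that restrict to the same $\spt'$ on $Y_+$. The map $\spt\mapsto\spt'$ is a bijection.

\emph{Step 2: passing to covers.} Write $G_i=\pi_1(Y_i)$. Assume inductively that $L_i\in G_{i-1}^{(k)}$ for all $i$. Then $G_{i-1}/G_{i-1}^{(k)}\cong\pi_1(W_i)/\pi_1(W_i)^{(k)}$, and this group is a quotient of $G_i/G_i^{(k)}$. Since $G_m\cong G_0$, all these finite groups are identified with a single group $\Gamma$. We obtain $\Gamma$-covers $\varpi\colon\widetilde W_i\to W_i$, each built from $|\Gamma|$ two-handles.

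Glue the ends of $W_1\cup\dots\cup W_m$ to get a closed $4$-manifold of signature $-m$. The gluing map lifts, because the subgroups $G^{(k)}$ are characteristic. Multiplicativity and additivity of the signature give $\sum_i\sigma(\widetilde W_i)=-m|\Gamma|$. Hence $\sigma(\widetilde W_i)=-|\Gamma|$ for each $i$. So all attaching circles of $\widetilde W_i$ are rationally null-homologous, and \eqref{eq:d} applies to $\widetilde W_i$ with $b_2^-=|\Gamma|$.

\emph{Step 3: transporting characters.} For a manifold $Y$ with group $G$, a character $\chi\colon G^{(k)}/G^{(k+1)}\to\R/\Z$ determines a flat line bundle $\cL_\chi$ on the cover $\widetilde Y$. Define
\[
D(Y)=\sum_{\spt,\chi}\delta(\widetilde Y,\varpi^*\spt\otimes\cL_\chi),
\]
where $\spt$ runs over the torsion spin$^c$ structures on $Y$. This is an invariant of the oriented manifold $Y$.

Fix $i$. Let $X$ be the exterior of $L_i$ in $Y_-$, with meridian $\mu$ and null-homologous longitude $\lambda$. Choose $\eta\in H^1(X;\Z)$ with $\eta(\mu)=1$. A character $\chi$ for $Y_-$ is invariant under conjugation, so it takes the same value $\theta\in[0,1)$ on every lift of $L_i$. The character $\chi'=\chi+\theta\,\varpi^*\eta$ of $\pi_1(\widetilde X)$ kills every lift of the surgery slope $\lambda-\mu$. It is invariant under conjugation and has order dividing $p$, so it is one of the characters for $Y_+$. The map $\chi\mapsto\chi'$ is a bijection, with inverse $\chi'\mapsto\chi'-\chi'(\mu)\varpi^*\eta$.

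We claim that there is a line bundle $\cL$ on $\widetilde W$ restricting to $\cL_\chi$ and $\cL_{\chi'}$, with real Chern class $\pm\theta\,\varpi^*e$. Write $W=(X\times[0,1])\cup B^4$, glued along $\partial X\times[0,1]\subset S^3$. The rest of $S^3$ consists of the two filling solid tori. Represent $\eta$ by a closed form, and let $s$ be a function on $[0,1]$ equal to $0$ near $0$ and to $1$ near $1$. On $\widetilde X\times[0,1]$ take the connection whose restriction to each slice is flat with holonomy $\chi+s\theta\,\varpi^*\eta$. It extends flatly over the lifted solid tori at both ends. The bundle then extends over the $4$-balls.

The Chern form is $\pm\theta\,\varpi^*(ds\wedge\eta)$. The form $ds\wedge\eta$ defines a class in $H^2(W-\operatorname{int}B^4;\R)=H^2(W;\R)$ that vanishes on $Y_-$. The capped Seifert surface of $L_i$ is homologous to a cycle made of $\mu\times[0,1]$ and chains in $\partial W$. The form integrates to $\pm1$ on this cycle, so its class is $\pm e$. This proves the claim.

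Given $\spt$, choose the one of its two extensions $\sps$ for which $c_1(\varpi^*\sps\otimes\cL)=\pm(1-2\theta)\varpi^*e$. Since $(\varpi^*e)^2=-|\Gamma|$, inequality \eqref{eq:d} gives
\[
\delta(\widetilde Y_+,\varpi^*\spt'\otimes\cL_{\chi'})-\delta(\widetilde Y_-,\varpi^*\spt\otimes\cL_\chi)\ \ge\ |\Gamma|\,\theta(1-\theta).
\]
Sum over $\spt$, $\chi$ and $i$. As $D(Y_m)=D(Y_0)$, every $\theta$ is zero. Thus $L_i\in G_{i-1}^{(k+1)}$ for all $i$, completing the induction.
\end{proof}

\subsection{The crossing arc separates}

We state the next lemma for an abstract manifold $M$, because later it will be applied to a manifold built for the purpose.

\begin{lemma}\label{product}
Let $M$ be a compact, connected, oriented $3$-manifold with $\partial M=S^+\cup S^-$ and $H_*(M,S^\pm;\F_p)=0$. Let $E$ be the manifold with torus boundary obtained by gluing $S^+$ to $S^-$ away from an annulus around $\partial S$. Let $c_1,\dots,c_m$ be separating curves in $\partial M$, pushed to different levels of a collar and given the surface framing.

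Let $E'$ be obtained by $-1$ surgery on all the $c_l$, or by $+1$ surgery on all of them. Suppose there is an orientation-preserving homeomorphism $E'\to E$ that is the identity on the boundary and preserves the class dual to $S$. Then each $c_l$ is $p$-trivial in $\pi_1(M)$.
\end{lemma}

\begin{proof}
Let $E_n$ be the $n$-fold cyclic cover dual to $S$. Each lift of $c_l$ bounds a subsurface of its own level, and the homeomorphism lifts. By Lemma~\ref{loop}, $c_l$ is $p$-trivial in $\pi_1(E_n)$ for every $n$.

Let $\Gamma=\pi_1(M)/\pi_1(M)^{(k)}$. By Stallings' theorem \cite{Stallings}, both inclusions $S^\pm\to M$ induce isomorphisms $\pi_1(S)/\pi_1(S)^{(k)}\to\Gamma$. They differ by an automorphism $\alpha$ of $\Gamma$, so $\pi_1(M)\to\Gamma$ extends to $\pi_1(E)\to\Gamma\rtimes_\alpha\Z$. If $\alpha^n=1$, then $\pi_1(E_n)$ maps to $\Gamma\times n\Z$ and hence to $\Gamma$. Thus $c_l$ dies in $\Gamma$.
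\end{proof}

\begin{proposition}\label{separates}
Let $S$ be nonsingular, and suppose that $K'=\partial S_{a,q}$ is isotopic to $K=\partial S$ for some $q\ne0$. Then $a$ separates $S$, and $a^D$ is $p$-trivial in $\pi_1(M)$ for every prime $p\nmid\det V$.
\end{proposition}

\begin{proof}
Let $E$ be the exterior of $K$, let $C=a^D$, and let $\cA$ be the Alexander module over $\Lambda=\Z[t^{\pm1}]$. Write $z\in\cA$ for the class of a lift of $C$. The twist is $\pm1$ surgery on $|q|$ parallel copies of $C$. The isotopy gives a homeomorphism of exteriors that is the identity on the boundary.

Let $X_\infty$ be the preimage of $E-C$ in the infinite cyclic cover, and let $\mu,\lambda$ be the lifted meridian and longitude of $C$. The module $H_1(X_\infty)$ contains the free module $\Lambda\mu$, with quotient $\cA$. Over $\Q(t)$ we have $\lambda=\kappa\mu$. Here $\kappa$ is the equivariant self-linking number, so $\kappa(t)=\kappa(t^{-1})$ and $\kappa(1)=0$. Comparing the orders of the quotients by $\mu$ and by $\mu\pm q\lambda$ gives $\Delta_{K'}\doteq(1\pm q\kappa)\Delta_K$. Hence $\kappa=0$. Consequently, if $\phi\in\Lambda$ annihilates $z$, then $\phi\lambda=0$ in $H_1(X_\infty)$.

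Call $n$ \emph{admissible} if $z$ is annihilated by some $\phi$ with no zero at an $n$th root of unity. For such $n$, the polynomial $\phi$ is invertible in $\Q[t]/(t^n-1)$. So every lifted longitude is rationally null-homologous in the complement of the preimage of $C$ in $E_n$. Lemma~\ref{loop} shows that the lifts of $C$ are $p$-trivial in $\pi_1(E_n)$ for every prime $p$.

Let $\mathfrak a=(p,t^n-1)\subset\Lambda$. The module $\cA/\mathfrak a^k\cA$ is a finite $p$-group on which $t^n$ acts with $p$-power order. So $\pi_1(E_n)$ maps to a finite $p$-group $(\cA/\mathfrak a^k\cA)\rtimes\Z/p^r$, and we conclude that
\begin{equation}\label{eq:krull}
z\in\bigcap_k\,(p,t^n-1)^k\cA .
\end{equation}
By Krull's intersection theorem, some $\phi\in1+\mathfrak a$ annihilates $z$. If $\zeta^{np}=1$, then $p$ and $\zeta^n-1$ generate a proper ideal of $\Z[\zeta]$, so $\phi(\zeta)\ne0$. Thus $np$ is admissible. Since $\Delta_K(1)=\pm1$, the integer $1$ is admissible. Therefore \eqref{eq:krull} holds for all $n$ and $p$.

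Take $p\nmid\det V$. Then $\cA/p^k\cA\cong H_1(M;\Z/p^k)$ is finite, so some $t^n$ acts trivially on it. By \eqref{eq:krull}, the class of $a^D$ in the free abelian group $H_1(M)$ is divisible by every $p^k$, and so it is zero. The linking number of $a^D$ with a curve on $S$ is the intersection number of that curve with $a$. Hence $a$ separates. Lemma~\ref{product} now gives the second assertion.
\end{proof}

\subsection{A canonical planar subsurface}

From now on $S$ is nonsingular, $p\nmid\det V$, and $\pi=\pi_1(M)$. Since $H_2(M)=0$, we have $[\pi,\pi]/[\pi,[\pi,\pi]]\cong\bigwedge^2H_1(M)$. A null-homologous loop $x$ in $M$ therefore has a class
\[
\nu(x)\in\textstyle\bigwedge^2H_1(M),
\]
which is additive and invariant under free homotopy. If $x\subset S$ bounds a subsurface with symplectic basis $u_l,v_l$, then $\nu(x^\pm)=\sum i_\pm u_l\wedge i_\pm v_l$. The group $\pi/[\pi,[\pi,\pi]]$ is torsion-free nilpotent, hence residually a $p$-group. So a $p$-trivial loop is null-homologous and has $\nu=0$.

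\begin{definition}
A path $x$ in $S$ with endpoints on $\partial S$ is \emph{fixed} if the loop $x^+(x^-)^{-1}$ is $p$-trivial in $\pi$.
\end{definition}

Paths in $\partial S$ are fixed, and fixed paths are closed under homotopy, concatenation and reversal. Since $i_+-i_-$ is injective,
\begin{equation}\label{eq:fixed}
\text{a fixed loop $x$ is null-homologous in $S$ and satisfies }\nu(x^+)=\nu(x^-).
\end{equation}

\begin{lemma}\label{switch}
Let $b$ and $b'$ be fixed embedded arcs in minimal position, and let $x\in b\cap b'$. A path that runs along $b$ from $\partial S$ to $x$, and then along $b'$ to $\partial S$, is fixed.
\end{lemma}

\begin{proof}
Let $\widehat\Sigma\to\Sigma$ be the regular cover in which a loop lifts exactly when it is $p$-trivial in $\pi$.

We first show that two loops in $\widehat\Sigma$ have intersection number divisible by $p$. For large $k$, their union embeds in the boundary of the cover $M_k$ of $M$ with group $\pi^{(k)}$. The kernel of $\pi^{(k)}\to H_1(M_k;\F_p)$ is normal of $p$-power index in $\pi$. So both loops bound mod $p$ in $M_k$, and their intersection number on $\partial M_k$ vanishes mod $p$.

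By Stallings' theorem, and because free groups are residually $p$-groups, no essential loop in $S^\pm$ is $p$-trivial. The preimage of $S^\pm$ is thus a union of copies of the universal cover of $S$. Fix a lift $\hat b$ of $b^D$. By minimal position, a lift of $b'^D$ meets $\hat b$ at most once over $S^+$ and at most once over $S^-$. It cannot meet $\hat b$ exactly once.

Let $x_1,\dots,x_n$ be the points of $b\cap b'$ in order along $b$. On the circle $\hat b$ we see $x_1^+,\dots,x_n^+,x_n^-,\dots,x_1^-$ in cyclic order, and the lifts of $b'^D$ match the positive points with the negative ones. Suppose two matched pairs were linked. Close up an arc of the first lift by an arc of $\hat b$. Distinct lifts of $b'^D$ are disjoint, so the second lift would cross this loop exactly once, which is impossible. The only matching without linked pairs joins $x_l^+$ to $x_l^-$ for every $l$. This says that the double of the given path lifts to a loop.
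\end{proof}

\begin{theorem}\label{planar}
Let $S$ be nonsingular of positive genus. There is a connected planar subsurface $R\subset S$ containing $\partial S$, whose complementary pieces $S_1,\dots,S_k$ have positive genus and connected boundaries $d_1,\dots,d_k$, such that:
\begin{enumerate}
\item every fixed arc is isotopic into $R$;
\item every homeomorphism of $S$ that permutes the fixed arcs preserves $R$ up to isotopy;
\item $\nu(d_i^+)=\nu(d_i^-)$ for each $i$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\mathcal F$ be a finite set of fixed arcs in minimal position. Let $R_{\mathcal F}$ be a regular neighborhood of the graph formed by $\partial S$ and these arcs, together with its complementary disks. Consider a loop in the graph based on $\partial S$. Whenever it runs along an arc, insert a detour along that arc to $\partial S$ and back. This writes the loop as a product of fixed paths, by Lemma~\ref{switch}.

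By \eqref{eq:fixed}, every simple closed curve in $R_{\mathcal F}$ separates $S$. So $R_{\mathcal F}$ is planar, its complementary pieces are as described, and (3) holds. The number of pieces is at most the genus of $S$. Choose $\mathcal F$ to maximize it and set $R=R_{\mathcal F}$. Enlarging $\mathcal F$ then changes $R$ only by collars, which gives (1). For (2), both $R$ and $h(R)$ are isotopic to $R_{\mathcal F\cup h(\mathcal F)}$.
\end{proof}

\section{Proofs of main theorems}\label{sec:proofs}

\subsection{Proofs of Theorems \ref{main} and \ref{surface}}

Suppose that $S$ is nonsingular and that a homeomorphism $\psi$ of $S^3$ carries $S$ to $S_{a,q}$, preserving orientations. Put $c=a^D$. We may assume that $a$ is essential, since otherwise $c$ bounds a disk in $\Sigma$. By Dehn's lemma, it suffices to show that $c$ is null-homotopic in $M$. Proposition~\ref{separates} does not give this, because $\pi$ can have many nontrivial $p$-trivial elements (see Example~\ref{plumbing}).

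By uniqueness of tubular neighborhoods, we may arrange that $\psi(H)=H$ and $\psi|_H=\tau\circ(h\times\mathrm{id})$, where $h$ is the identity near $\partial S$. Writing $T_x$ for the Dehn twist about $x$, we have
\[
\psi|_\Sigma=T_c^{\pm q}\,h^D .
\]
This map extends over $M$, so it preserves the set of $p$-trivial curves. The twist $T_c$ also does, since $c$ is $p$-trivial. Hence $h$ permutes the fixed arcs. By Theorem~\ref{planar} we may assume that $h(R)=R$ and $a\subset R$.

Replace $\psi$ and $h$ by a common power, so that $h$ preserves each $S_i$. Then
\begin{equation}\label{eq:f}
f:=\psi|_\Sigma=T_{c_1}^{\epsilon}\cdots T_{c_m}^{\epsilon}\,h^D ,
\end{equation}
where $\epsilon=\pm1$ is a single sign, each $c_l$ is the double of an arc in $R$, and $c_1=c$.

The curves $c_l$ lie in $P=R^+\cup R^-$, a sphere with $2k$ holes $d_i^\pm$. Say that a simple closed curve $x\subset P$ \emph{splits} the index $i$ if it separates $d_i^+$ from $d_i^-$, and let $J(x)$ be the set of indices it splits. Choose a side of $x$. For $i\in J(x)$, put $m_i(x)=\pm1$ according as $d_i^\pm$ lies on that side, and put $m_i(x)=0$ otherwise. By Theorem~\ref{planar}(3),
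\begin{equation}\label{eq:nu}
\nu(x)=\pm\sum_i m_i(x)\,\nu(d_i^+).
\end{equation}
The classes $\nu(d_i^+)$ are linearly independent, because $i_+$ is injective. So the free homotopy class of $x$ in $M$ determines the vector $m(x)$ up to sign.

Compress $P$ into $M$ as far as possible. Since $M$ is irreducible, the resulting compression body is unique up to isotopy; see \cite[\S2]{Bonahon} and, for the relative version, \cite[Chapter 3]{CM}. Let $N$ be its union with a collar of $\Sigma$. We may assume $\psi(N)=N$.

By \eqref{eq:nu}, the boundary of a compressing disk splits no index. The compressions therefore partition $\{1,\dots,k\}$ into \emph{blocks} $I$. The closure of $M-N$ has one component $Z_I$ for each block, with connected boundary
\[
\Sigma_I=P_I\cup\bigcup_{i\in I}(S_i^+\cup S_i^-).
\]
Here $P_I$ is planar, and $P_I$ and the $S_i^\pm$ are incompressible in $Z_I$. Every compressing curve separates, so $\pi_1(N)$ is the free product of the groups $\pi_1(\Sigma_I)$.

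Let $S_I$ be obtained from $S$ by replacing each $S_i$, $i\notin I$, with a disk. Then $\Sigma_I$ is identified with the double of $S_I$. The map $\pi_1(\Sigma)\to\pi_1(N)\to\pi_1(\Sigma_I)$ that kills the other free factors is induced by this replacement. So $\psi|_{\Sigma_I}$ is homotopic, and hence isotopic, to the map induced by $f$:
\begin{equation}\label{eq:fI}
f_I=T_{c_1}^{\epsilon}\cdots T_{c_m}^{\epsilon}\,h_I^D .
\end{equation}
In this formula $h_I$ is induced by $h$, and the $c_l$ are regarded as curves in $P_I$.

The following proposition is the heart of the proof.

\begin{proposition}\label{blocks}
For each block $I$, every $c_l$ bounds a disk in $P_I$. Hence $f_I$ is isotopic to $h_I^D$.
\end{proposition}

\begin{proof}
For distinct $i,j\in I$ and a curve $x\subset P_I$, put $u_{ij}(x)=1$ if $x$ separates $d_i^+\cup d_i^-$ from $d_j^+\cup d_j^-$, and $u_{ij}(x)=0$ otherwise. Put $u_{ij}=0$ on curves outside $P_I$. The curves $c_l$ split no index, so it suffices to show that $u_{ij}(c_l)=0$ for all $i,j,l$. There is nothing to prove if $|I|=1$, so assume $|I|\ge2$.

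\emph{Step 1: counting twists.} Consider mapping classes of $\Sigma_I$ that preserve $P_I$ and each of its holes. Restrict to $P_I$, and forget all holes except $d_i^\pm$ and $d_j^\pm$. This gives a pure mapping class of the four-punctured sphere. That group is generated by three twists, one for each way of dividing the punctures into pairs, subject only to the lantern relation that their product is trivial. So there is a homomorphism $\omega_{ij}$ to $\Z$ taking the values $1,-1,0$ on twists of the respective types
\[
(d_i^+d_i^-\mid d_j^+d_j^-),\qquad (d_i^+d_j^+\mid d_i^-d_j^-),\qquad (d_i^+d_j^-\mid d_i^-d_j^+).
\]
On $P_I$, the map $h_I^D$ is a product of maps $(T_{b^+}T_{b^-}^{-1})^{\pm1}$, and $\omega_{ij}$ vanishes on these. Therefore
\begin{equation}\label{eq:positive}
\epsilon\,\omega_{ij}(f_I)=\sum_l u_{ij}(c_l)\ \ge\ 0 .
\end{equation}
Write $i\sim j$ if $i=j$ or this number is zero. This is an equivalence relation, and we must show that it has a single class.

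\emph{Step 2: annuli.} Push the curves $d_i^\pm$, $i\in I$, slightly into $Z_I$, and drill them out to obtain $Z^\circ$. Each $d_i^\pm$ is joined to its boundary torus by an essential annulus. The manifold $Z^\circ$ is irreducible. A compressing disk for $\partial Z^\circ$ would meet these annuli in circles and arcs that are inessential in them, so it could be chosen disjoint from them. This contradicts incompressibility of $P_I$ and the $S_i^\pm$. Thus $Z^\circ$ is Haken with incompressible boundary, and $f_I$ extends over it.

By Johannson's theorem \cite[Corollary 27.6]{Johannson}, twists along essential annuli and tori generate a subgroup of finite index in the mapping class group of $Z^\circ$. Hence a positive power of $f_I$ is a product of maps $T_xT_y^{-1}$, where $x\cup y$ bounds an essential annulus. A twist about a curve on one of the tori is omitted here.

We take these annuli inside the characteristic submanifold. It meets $\Sigma_I$ in disjoint essential subsurfaces, each of which is an annulus or a horizontal boundary component of an $I$-bundle of negative Euler characteristic. Each $d_i^\pm$ is the core of one of the annular subsurfaces, since it is joined to a torus. So we may assume that $x$ and $y$ miss the curves $d_i^\pm$.

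If $x,y\subset P_I$, then $m(x)=\pm m(y)$ by \eqref{eq:nu}. Suppose instead that only $x$ lies in $P_I$. Then $y$ lies in some $S_i^\pm$ or on the torus around some $d_i^\pm$. It is null-homologous in $M$ and is not null-homotopic in $Z_I$. So it is either an essential separating curve in $S_i^\pm$, or it is homotopic in $Z_I$ to a nonzero power of $d_i^\pm$. In either case $\nu(y)$ is a nonzero element of $\bigwedge^2i_\pm H_1(S_i)$, and \eqref{eq:nu} forces $J(x)=\{i\}$.

A curve has the second type in Step 1 exactly when $m_i=m_j\neq0$. In all cases, therefore,
\begin{equation}\label{eq:annulus}
\omega_{ij}(T_xT_y^{-1})=u_{ij}(x)-u_{ij}(y).
\end{equation}

Cut $P_I$ along the nonperipheral boundary curves of the characteristic subsurfaces, using one from each isotopy class. The \emph{pieces} are the vertices of a tree, whose edges are the cutting curves. A piece $B$ has $n(B)\ge3$ boundary curves. Let $J(B)$ be the set of indices split by some boundary curve of $B$. Each $i\in J(B)$ is split by exactly two of them. Call a curve or a piece \emph{neutral} if its set $J$ is empty.

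The annuli that meet $P_I$ are of two kinds.
\begin{itemize}
\item[(A)] Each boundary curve of the annulus that lies in $P_I$ is parallel to the boundary of a piece.
\item[(B)] The curve $x$ is nonperipheral in a piece $B$ belonging to an $I$-bundle, and $y=\iota(x)$, where $\iota\colon B\to B'$ exchanges the ends of the fibers.
\end{itemize}
In case (B), the surface $B'$ is also a piece, possibly $B$ itself. Otherwise it would lie in some $S_i^\pm$, and all $n(B)\geq 3$ boundary curves of $B$ would split $i$. Moreover $J(\iota(z))=J(z)$ for each boundary curve $z$ of $B$.

We will use the following observation, which holds because two different boundary curves of $B$ split each index in $J(B)$.
\begin{quote}
$(*)$ If $i\in J(B)$ and $x$ is disjoint from the interior of $B$, then at least one of $d_i^\pm$ lies on the same side of $x$ as $B$.
\end{quote}

\emph{Step 3: indices in the same piece are equivalent.} Let $i,j\in J(B)$. By $(*)$, $u_{ij}$ vanishes on the boundary curves of annuli of kind (A). For kind (B), $u_{ij}(x)=1$ exactly when $x$ lies in a piece whose set $J$ contains $i$ and $j$, and separates the two boundary curves splitting $i$ from the two splitting $j$. The map $\iota$ preserves this condition. So \eqref{eq:annulus} vanishes for every annulus, and $i\sim j$.

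\emph{Step 4: averaging over the tree.} A \emph{route} is an embedded path of neutral edges that joins two non-neutral pieces and has only neutral pieces in its interior. Give it the weight $w=\prod 1/(n(B)-1)$, the product being over its interior pieces.

Consider a walk that starts along a neutral edge, leaves each neutral piece by one of the other edges chosen uniformly, and stops at the first non-neutral piece. It stops because the tree is finite and the holes are not neutral. Running such a walk in both directions shows that the routes containing a given neutral edge have total weight $1$. Likewise, the routes passing through a neutral piece $B$ by a given pair of edges have total weight $1/(n(B)-1)$.

For a quantity $v_{ij}=v_{ji}$, define
\[
\langle v\rangle=\sum_{\text{routes}}\frac{w}{|J(B_1)|\,|J(B_2)|}\sum_{i\in J(B_1),\,j\in J(B_2)}v_{ij},
\]
where $B_1,B_2$ are the ends of the route. The sets $J(B_1)$ and $J(B_2)$ are disjoint, since a neutral edge separates the two pieces. We compute $\langle u(x)\rangle$ from $(*)$ in three cases.
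\begin{itemize}
\item Suppose $x$ is parallel to the boundary of a piece. A route contributes only if it contains $x$ as an edge, and then it contributes its weight. So $\langle u(x)\rangle$ is $1$ if $x$ is neutral and $0$ otherwise.
\item Suppose $x$ is nonperipheral in a neutral piece $B$, and divides its boundary curves into sets of sizes $n_1$ and $n_2$. Exactly the routes crossing $x$ contribute, so $\langle u(x)\rangle=n_1n_2/(n(B)-1)$.
\item Suppose $x$ is nonperipheral in a non-neutral piece $B$. Only routes ending at $B$ contribute. Then $|J(B)|\langle u(x)\rangle$ is the number of pairs $(z,i)$ such that $z$ is a neutral boundary curve of $B$, $i\in J(B)$, and $x$ separates $z$ from both boundary curves of $B$ that split $i$.
\end{itemize}
For an annulus of kind (A), either $J(x)=J(y)$, or one curve is outside $P_I$ and the other is not neutral. For kind (B), the last two answers are preserved by $\iota$. Thus $\langle u(x)\rangle=\langle u(y)\rangle$ for every annulus.

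By \eqref{eq:annulus}, $\langle\omega(f_I)\rangle=0$. All weights are positive, so \eqref{eq:positive} shows that the indices at the two ends of any route are equivalent.

Two pieces joined by a non-neutral edge share an index. Any two non-neutral pieces are connected by a sequence of such edges and routes, and every index belongs to some $J(B)$. Together with Step 3, this shows that $\sim$ has a single class.
\end{proof}

Proposition~\ref{blocks} shows that $c$ dies in each free factor of $\pi_1(N)$, which is not enough to kill it in the free product. But we now know $\psi$ on each $\Sigma_I$, and this allows us to discard the manifolds $Z_I$.

\begin{proof}[Proof of Theorem~\ref{surface}]
For $n\in\Z$, form $M^n$ from $N$ by attaching the handlebody $S_I\times[-1,1]$ to each $\Sigma_I$, using $n$ Dehn twists about the curve $\partial S_I$ as the gluing map. Then $M^n$ is a handlebody. The twists are disjoint from the surfaces $S_i^\pm$, which carry $H_1(S^\pm)$, so $H_*(M^n,S^\pm)=0$.

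The map $h_I^D$ commutes with the gluing map and extends over $S_I\times[-1,1]$. By Proposition~\ref{blocks}, $\psi|_N$ extends to a homeomorphism $\psi_n$ of $M^n$ that restricts to $f$ on $\Sigma$.

Push $c_1,\dots,c_m$ to successive levels of a collar of $\Sigma$. With the appropriate order, and with a single coefficient $\pm1$, surgery on them gives a manifold homeomorphic to $M^n$ by a map equal to $T_{c_1}^\epsilon\cdots T_{c_m}^\epsilon$ on the boundary. Compose this map with $\psi_n^{-1}$. By \eqref{eq:f}, the result is $(h^D)^{-1}$ on the boundary. It is therefore compatible with gluing $S^+$ to $S^-$, and it is the identity near $\partial S$.

The curves $c_l$ separate $\Sigma$, so Lemma~\ref{product} applies. It shows that $c$ is $p$-trivial in $\pi_1(M^n)$. This group is free, so $c$ is trivial in it, for every $n$.

The map $\pi_1(N)\to\pi_1(M^n)$ is the free product of the maps $\pi_1(\Sigma_I)\to\pi_1(S_I)$ that twist $n$ times and then fold the double. By Baumslag's lemma \cite{Baumslag}, any nontrivial element of $\pi_1(\Sigma_I)$ survives under this map for all large $n$. Hence the same is true of any nontrivial reduced word in the free product. It follows that $c$ is trivial in $\pi_1(N)$, and so in $\pi_1(M)$.
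\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $S$ and $a$ from Lemma~\ref{gabai}. The surface $S$ is nonsingular, and the new knot is $\partial S_{a,q}$ for some $q\neq0$. An isotopy of this knot to $K$ carries $S_{a,q}$ to a minimal genus Seifert surface for $K$, whose regular neighborhood is isotopic to $H$. The twist is not nugatory, so Theorem~\ref{surface} shows that this surface is not equivalent to $S$.
\end{proof}

\subsection{Proof of Theorem \ref{split}}

\begin{proof}
Take $S$ and $a$ from Lemma~\ref{gabai}. The arc $a$ is essential, because the twist is not nugatory. By Proposition~\ref{separates}, it is fixed and cuts $S$ into surfaces $F_1$ and $F_2$ of positive genus. The loop $\partial F_1$ is fixed, so $\nu(\partial F_1^+)=\nu(\partial F_1^-)$ by \eqref{eq:fixed}.

The smallest subspace of $H_1(M;\Q)$ whose exterior square contains $\nu(\partial F_1^\pm)$ is $i_\pm H_1(F_1;\Q)$. These two subspaces therefore agree; call the common subspace $U$. Since $i_+-i_-$ is injective, it also maps $H_1(F_1;\Q)$ onto $U$. For $x\in H_1(F_1)$ and $y\in H_1(F_2)$ we have
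\[
\operatorname{lk}(i_+x-i_-x,\,y)=\pm\,x\cdot y=0 .
\]
Thus all of $U$ has zero linking with $H_1(F_2)$, and the Seifert matrix is a block sum $V_1\oplus V_2$. Both blocks are nonsingular, so $\Delta_K=\Delta_{\partial F_1}\Delta_{\partial F_2}$ with both factors nontrivial.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Knots with top Floer group of prime dimension}

\begin{proof}[Proof of Corollary~\ref{prime}]
We follow Juh\'asz's uniqueness argument \cite{Juhasz2}. If $K$ has two non-isotopic minimal genus Seifert surfaces, then it has two that are disjoint and not parallel \cite{ST2}. They cut the exterior into two taut sutured manifolds, neither of which is a product. By \cite{Juhasz}, $\hfk(K,g(K))$ is the tensor product of their sutured Floer homologies, and each factor has dimension at least two. This contradicts the hypothesis. So the surface is unique, and Theorem~\ref{main} applies.
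\end{proof}

If the knot Floer homology of $K$ is thin, then $\deg\Delta_K=2g(K)$, and the dimension of the top group is the absolute value of the leading coefficient of $\Delta_K$. Thus Conjecture~\ref{ccc} holds for every such knot whose leading coefficient is prime.

\subsection{Further examples}

\begin{example}[Pretzel knots]
Let $K_n=P(3,3,-5,-5,n)$ with $n\ge11$ odd. This knot bounds a genus two surface. With $u=(t+1)^2$ and $v=(t-1)^2$, its Alexander polynomial is $(u^2+e_2uv+e_4v^2)/16$, where
\[
e_2=-26-4n,\qquad e_4=225+60n
\]
are elementary symmetric functions of the five parameters. The leading coefficient is $(25+7n)/2$, so $K_n$ has genus two and is not fibered.

If $\Delta_{K_n}$ were a product of two nontrivial Alexander polynomials, this quadratic form would factor over $\Q$. Its discriminant is $16((n-1)^2-15)$, which is not a square for $n\geq 11$. By Theorem~\ref{split}, $K_n$ satisfies Conjecture~\ref{ccc}. Since at least two parameters have each sign, the branched double cover carries a horizontal foliation \cite{EHN}. It is therefore not an L-space \cite{OS}.
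\end{example}

\begin{example}[Knotted Seifert surfaces]\label{plumbing}
The $2$-twisted Whitehead doubles of the right-handed trefoil have genus one and two-dimensional top knot Floer group \cite{BS}. Their standard Seifert surfaces are nonsingular. Plumb any sequence of Hopf bands, along arbitrary arcs, onto one of these surfaces, so that the final boundary is a knot. Plumbing a Hopf band preserves $|\det V|$ and the dimension of the top group \cite{Ni}. By Corollary~\ref{prime}, all the resulting knots satisfy Conjecture~\ref{ccc}, however their Alexander polynomials factor.

For these surfaces, $\pi_1(M)$ contains the trefoil group, whose commutator subgroup is $p$-trivial for every $p$. So $p$-triviality of a curve in $M$ does not imply that it is null-homotopic, and we rely on the full argument of Section~\ref{sec:proofs}.
\end{example}

\end{document}
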